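\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\om{\omega}
\def\cont{\mathfrak c}
\def\sm{\setminus}
\def\emp{\emptyset}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\GG{\mathcal G}
\let\sub=\subseteq
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title[$\R$-factorizability and the Lindel\"of property]
{The pseudo-$\aleph_1$-compactness of $\R$-factorizable groups is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\R$-factorizable; Lindel\"of; Pseudo-$\aleph_1$-compact; $\om$-narrow; Set mapping; Forcing}
\subjclass[2020]{Primary 54H11, 22A05, 54A35; Secondary 03E35, 54D20, 54C30}

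\begin{document}

\begin{abstract}
We show that ZFC does not decide Tkachenko's problem of whether every $\R$-factorizable topological group is pseudo-$\aleph_1$-compact. No large cardinals are used.

The answer is positive after adding at least $\aleph_2$ Cohen reals to any model of ZFC. In such an extension, a topological group is Lindel\"of if and only if it is paracompact and $\R$-factorizable, and multiplication by a compact group preserves $\R$-factorizability.

In the other direction, every model of ZFC has a ccc extension with a paracompact, perfectly normal Boolean group $G$ of cardinality $\aleph_1$ such that all subgroups of $G$ are $\R$-factorizable, while $G$ is homeomorphic to the topological sum of $\aleph_1$ copies of itself. In particular, it is consistent that $\R$-factorizability is not preserved by homeomorphisms between topological groups.
\end{abstract}

\maketitle

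\section{Introduction}

The Lindel\"of property limits the supply of continuous real-valued functions on a space. Comfort and Hager \cite{CH} proved that $|C(X)|\leq w(X)^\om$ for every weakly Lindel\"of space $X$. Tkachenko \cite{T15} replaced the weight in this bound by the network weight for Lindel\"of $\Sigma$-spaces, and by the pseudocharacter for a wide class of Lindel\"of groups. The latter result, \cite[Theorem~3.8]{T15}, rests on a structural fact. Every Lindel\"of group $G$ is \textit{$\R$-factorizable}, that is, each $f\in C(G)$ has the form $g\circ\pi$, where $\pi$ is a continuous homomorphism of $G$ onto a second countable topological group and $g$ is continuous \cite[Theorem~8.1.6]{AT}.

The theory of $\R$-factorizable groups was developed by Tkachenko in \cite{T91a,T91b} and is presented in \cite[Chapter~8]{AT}. All precompact groups belong to this class, so its members need not be Lindel\"of. The question is whether they retain at least a very weak form of the Lindel\"of property. A space is \textit{pseudo-$\aleph_1$-compact} if all discrete families of non-empty open sets in it are countable. Every weakly Lindel\"of space has this property. A central problem of the theory, due to Tkachenko (see \cite[Chapter~8]{AT} and \cite{RS}), reads: \textit{Is every $\R$-factorizable group pseudo-$\aleph_1$-compact?} By the results of \cite[Section~8.5]{AT}, it is equivalent to ask whether the factorization of real-valued functions implies the factorization of mappings to arbitrary metrizable spaces, or whether the product of an $\R$-factorizable group and a compact group is always $\R$-factorizable.

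The answer is known to be positive for $P$-groups \cite{T04}. The closest earlier work is that of Reznichenko and Sipacheva \cite{RS}, who proved that a counterexample must be submetrizable and have weight greater than $\aleph_1$. To our knowledge, neither answer to the general question was known to be consistent. We prove that both are.

In Section~\ref{Sec:2} we show in ZFC that any counterexample gives rise to a set mapping on $\om_1$ with a strong Ramsey-type property. Cohen forcing leaves no such mappings. This yields Theorem~\ref{Th:Cohen}: \textit{After adding at least $\aleph_2$ Cohen reals, every $\R$-factorizable group is pseudo-$\aleph_1$-compact.} In this model the Lindel\"of groups are exactly the paracompact $\R$-factorizable groups.

In Section~\ref{Sec:3} we define a forcing which adds, by finite approximations, a subgroup of a product of countable discrete groups. Finite approximations and the advance listing of names are standard devices. The main point is the proof of the countable chain condition, in which two members of a $\Delta$-system are amalgamated with the help of truncated copies of many other members.

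The generic group is studied in Section~\ref{Sec:4}. Each of its open sets is a countable union of cosets of open subgroups, and yet it splits into uncountably many clopen sets. We obtain Theorem~\ref{Th:Ex}: \textit{In a ccc extension there is a paracompact $\R$-factorizable group which is not pseudo-$\aleph_1$-compact.} This group is homeomorphic to a topological group which is not even $\om$-narrow. The resulting independence statements are collected in Theorem~\ref{Th:Ind}.

\subsection{Notation and terminology}
Spaces are Tychonoff and topological groups are Hausdorff. A topological group is \textit{$\om$-narrow} if it is covered by countably many translates of each non-empty open set. Every $\R$-factorizable group is $\om$-narrow \cite[Section~8.1]{AT}. A group $G$ is \textit{$m$-factorizable} if every continuous mapping of $G$ to a metrizable space factors continuously through a continuous homomorphism onto a second countable group.

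The set $[X]^{<\om}$ of finite subsets of $X$ is a Boolean group under symmetric difference. We write this operation as $+$, put $0=\emp$, and regard the group as a vector space over the two-element field $\Z(2)$. The set of two-element subsets of $X$ is $[X]^2$.

For forcing we follow \cite{Ku}. Thus $q\leq p$ means that $q$ is stronger than $p$, and $\Fn(\kappa,2)$ is the poset of finite partial functions from $\kappa$ to $2$, which adds $\kappa$ Cohen reals.

\section{Discrete families and set mappings}\label{Sec:2}

Set mappings on pairs and their free sets go back to Erd\H{o}s and Hajnal \cite{EH}. The following property is a strong way of having no uncountable free set.

\begin{Def}
A \textit{set mapping} is a function $\varphi\colon[\om_1]^2\to\om_1$ such that $\varphi(\{\alpha,\beta\})\notin\{\alpha,\beta\}$ for all distinct $\alpha,\beta$. We call $\varphi$ \textit{persistent} if every uncountable set $S\sub\om_1$ contains an uncountable set $T$ with $\varphi([T]^2)\sub S$.
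\end{Def}

\begin{prop}\label{Pro:Map}
If some $\R$-factorizable group is not pseudo-$\aleph_1$-compact, then there exists a persistent set mapping.
\end{prop}

\begin{proof}
Let $\{O_\alpha:\alpha<\om_1\}$ be a discrete family of pairwise disjoint non-empty open sets in an $\R$-factorizable group $G$. Then $G$ is not separable. As $G$ is $\om$-narrow, it follows that every countable subset of $G$ is nowhere dense.

Pick $z_\alpha\in O_\alpha$ for each $\alpha<\om_1$. By recursion on $\beta<\om_1$, choose
\[
t_\beta\in O_\beta z_\beta^{-1}\sm\overline{\{t_\alpha:\alpha<\beta\}}.
\]
The open set
\[
W_\beta=(O_\beta\cap t_\beta O_\beta)\sm\overline{\{t_\alpha z_\beta:\alpha<\beta\}}
\]
contains $t_\beta z_\beta$. Take a continuous function $f_\beta\colon G\to[0,1]$ which equals $1$ at $t_\beta z_\beta$ and vanishes outside $W_\beta$.

Let $\alpha<\beta$. Clearly $t_\alpha z_\beta\notin W_\beta$. Also $t_\alpha z_\beta\notin W_\alpha$, because $W_\alpha\sub t_\alpha O_\alpha$ and $z_\beta\notin O_\alpha$. If $t_\alpha z_\beta\in W_\gamma$ for some $\gamma$, which is then unique, put $\varphi(\{\alpha,\beta\})=\gamma$. Otherwise put $\varphi(\{\alpha,\beta\})=\beta+1$. This defines a set mapping.

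Suppose that $S\sub\om_1$ is uncountable. The function $f=\sum_{\gamma\in S}f_\gamma$ is continuous, since the sets $W_\gamma$ form a discrete family. Write $f=g\circ\pi$, where $\pi\colon G\to H$ is a continuous homomorphism onto a group with a countable base $\mathcal B$ and $g\in C(H)$. For each $\alpha\in S$ we have $g(\pi(t_\alpha)\pi(z_\alpha))=1$. Hence there are $U_\alpha,U'_\alpha\in\mathcal B$ such that $\pi(t_\alpha)\in U_\alpha$, $\pi(z_\alpha)\in U'_\alpha$, and $g$ is positive on $U_\alpha U'_\alpha$. The pair $(U_\alpha,U'_\alpha)$ is constant on an uncountable set $T\sub S$. If $\alpha<\beta$ are in $T$, then $f(t_\alpha z_\beta)>0$, so $t_\alpha z_\beta\in W_\gamma$ for some $\gamma\in S$. Thus $\varphi([T]^2)\sub S$.
\end{proof}

\begin{lemma}\label{Le:Cohen}
Let $\kappa\geq\aleph_2$ be a cardinal and let $\GG$ be $\Fn(\kappa,2)$-generic over $V$. Then no set mapping is persistent in $V[\GG]$.
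\end{lemma}

\begin{proof}
Suppose that $\varphi$ is persistent in $V[\GG]$. The function $\varphi$ belongs to the extension determined by some set of $\aleph_1$ coordinates, and $V[\GG]$ is again an $\Fn(\kappa,2)$-generic extension of that model \cite[Chapter~VIII, \S2]{Ku}. So we can assume that $\varphi\in V$.

The set $S=\{\alpha<\om_1:(\bigcup\GG)(\alpha)=1\}$ is uncountable. Let $\dot S$ be its canonical name. There are a name $\dot T$ and a condition $p$ forcing that $\dot T$ is an uncountable subset of $\dot S$ with $\varphi([\dot T]^2)\sub\dot S$. In $V$, choose an uncountable set $Y\sub\om_1$ and conditions $p_\alpha\leq p$, for $\alpha\in Y$, such that $\alpha\in\dom p_\alpha$ and $p_\alpha\Vdash\alpha\in\dot T$. Shrinking $Y$, we can assume that the sets $\dom p_\alpha$ form a $\Delta$-system whose root is disjoint from $Y$, and that the conditions agree on the root. Then $Y\cap\dom p_\alpha=\{\alpha\}$ for every $\alpha\in Y$.

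Let $\alpha,\beta\in Y$ be distinct and put $\gamma=\varphi(\{\alpha,\beta\})$. The condition $p_\alpha\cup p_\beta$ forces $\gamma\in\dot S$, so $\gamma\in\dom p_\alpha\cup\dom p_\beta$. Since $\gamma\notin\{\alpha,\beta\}$, we get $\gamma\notin Y$. Therefore $\varphi([Y]^2)\cap Y=\emp$. But $Y$ remains uncountable in $V[\GG]$, which contradicts the persistence of $\varphi$.
\end{proof}

Proposition~\ref{Pro:Map} and Lemma~\ref{Le:Cohen} give the first half of the independence result.

\begin{thm}\label{Th:Cohen}
After adding at least $\aleph_2$ Cohen reals to any model of ZFC, every $\R$-factorizable topological group is pseudo-$\aleph_1$-compact.
\end{thm}

The assertions below are known consequences of pseudo-$\aleph_1$-compactness; for (a) and (b) see \cite[Section~8.5]{AT}. We include the short arguments.

\begin{coro}\label{Cor:Cohen}
In the model of Theorem~\ref{Th:Cohen}, the following hold for every $\R$-factorizable group $G$:
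\begin{enumerate}
\item[{\rm (a)}] $G$ is $m$-factorizable;
\item[{\rm (b)}] $G\times K$ is $\R$-factorizable for every compact group $K$;
\item[{\rm (c)}] if $G$ is paracompact, then it is Lindel\"of;
\item[{\rm (d)}] every topological group homeomorphic to $G$ is $\om$-narrow.
\end{enumerate}
\end{coro}

\begin{proof}
(a) A metrizable continuous image of $G$ is pseudo-$\aleph_1$-compact, hence separable, and so it embeds in $\R^\om$. Factor each coordinate function and take the diagonal product of the resulting homomorphisms.

(b) Given $f\in C(G\times K)$, the mapping $x\mapsto f(x,\cdot)$ of $G$ to the Banach space $C(K)$ is continuous. By (a), it equals $\Psi\circ\pi$, where $\pi$ is a continuous homomorphism onto a second countable group $H$ and $\Psi$ is continuous. All functions in a countable dense subset of $\Psi(H)$ factor through one quotient homomorphism $\rho$ of $K$ onto a compact metrizable group $L$. Hence so do all functions in $\Psi(H)$. Regarding $\Psi$ as a continuous mapping to $C(L)$, we have $f(x,y)=\Psi(\pi(x))(\rho(y))$. Thus $f$ factors through $\pi\times\rho$.

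(c) Every open cover has a $\sigma$-discrete open refinement, and such a refinement is countable.

(d) Let $H$ be a pseudo-$\aleph_1$-compact group and let $U,W$ be symmetric open neighborhoods of its identity with $W^4\sub U$. Take a maximal set $X\sub H$ such that $x^{-1}y\notin U$ for all distinct $x,y\in X$. Then $XU=H$. The sets $xW$, with $x\in X$, are pairwise disjoint and form a discrete family, so $X$ is countable.
\end{proof}

\section{The forcing}\label{Sec:3}

In this section we work in an arbitrary ground model $V$ of ZFC. Put
\[
\lambda=2^{\aleph_1},\qquad B=[\om_1]^{<\om},\qquad E=[\om]^{<\om},\qquad e=\{0\}\in E.
\]
Note that $e$ is a non-zero element of $E$. For $a\sub\om_1$, let $B(a)$ be the subgroup $[a]^{<\om}$ of $B$.

We are going to add homomorphisms $h_\xi\colon B\to E$, for $\xi<\lambda$, which will generate a group topology on $B$. The cosets $h_\xi^{-1}(e)$ with $\xi<\om_1$ will form countably many disjoint families. The remaining cosets $h_\xi^{-1}(e)$ will be used to fill the open sets, countably many cosets for each set.

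A \textit{table} $p$ consists of finite sets $a_p\sub\om_1$ and $s_p\sub\lambda$ and of homomorphisms $h^p_\xi\colon B(a_p)\to E$, for $\xi\in s_p$. We put
\[
K^p_\xi=\{x\in B(a_p):h^p_\xi(x)=e\}.
\]
For tables $p$ and $q$, write $p\leq q$ if $a_q\sub a_p$, $s_q\sub s_p$, and $h^p_\xi$ extends $h^q_\xi$ for each $\xi\in s_q$. A \textit{pointed table} is a pair $(p,x)$, where $p$ is a table and $x\in B(a_p)$. Write $(p,x)\preceq(q,z)$ if
\[
p\leq q\quad\text{and}\quad h^p_\eta(x)=h^q_\eta(z)\ \text{ for all }\eta\in s_q.
\]
Both relations are transitive.

We fix two enumerations. First, let $\{(x_\xi,n_\xi):\xi<\om_1\}$ list $(B\sm\{0\})\times\om$ without repetitions, and put $\mu_\xi=\max x_\xi$. For each $\gamma<\om_1$, only countably many $\xi$ satisfy $\mu_\xi\leq\gamma$. Second, choose sets $N_\xi$ of pointed tables, for $\om_1\leq\xi<\lambda$, such that:
\begin{enumerate}
\item[(N1)] if $(q,z)\in N_\xi$, then $s_q\sub\xi$;
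\item[(N2)] every set of at most $\aleph_1$ pointed tables equals $N_\xi$ for infinitely many $\xi$.
\end{enumerate}
To do this, note that there are $\lambda^{\aleph_1}=\lambda$ sets as in (N2). List each of them $\lambda$ times, and replace the entries violating (N1) by the empty set. Since $\operatorname{cf}\lambda>\om_1$, condition (N2) still holds.

\begin{Def}
The poset $\PP$, ordered by $\leq$, consists of all tables $p$ with the following properties:
\begin{enumerate}
\item[(P1)] if $\xi\in s_p\cap\om_1$ and $x\in K^p_\xi$, then $\max x\geq\mu_\xi$;
\item[(P2)] if $\xi,\eta\in s_p\cap\om_1$ are distinct and $n_\xi=n_\eta$, then $K^p_\xi\cap K^p_\eta=\emp$;
\item[(P3)] if $\xi\in s_p\sm\om_1$ and $x\in K^p_\xi$, then $(p,x)\preceq(q,z)$ for some $(q,z)\in N_\xi$.
\end{enumerate}
\end{Def}

The sets $N_\xi$ were chosen without reference to $\PP$, so this definition involves no recursion. We start with two simple lemmas on extensions.

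\begin{lemma}\label{Le:Lin}
Let $D\sub D'$ be finite subgroups of $B$. Every homomorphism $h\colon D\to E$ extends to a homomorphism $h'\colon D'\to E$ with $(h')^{-1}(e)=h^{-1}(e)$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be a basis of a complement of $D$ in $D'$. Choose distinct positive integers $l_1,\dots,l_k$ which belong to no value of $h$, and put $h'(u_j)=\{l_j\}$. If $x\in D'\sm D$, then $h'(x)$ contains some $l_j$, so $h'(x)\neq e$.
\end{proof}

\begin{lemma}\label{Le:Dense}
Let $p\in\PP$.
\begin{enumerate}
\item[{\rm (a)}] For all $x\in B$ and $\xi<\lambda$, there is $q\leq p$ in $\PP$ with $x\in B(a_q)$ and $\xi\in s_q$.
\item[{\rm (b)}] If $0\neq x\in B(a_p)$, then there are $q\leq p$ in $\PP$ and $\xi\in s_q\cap\om_1$ such that $x_\xi=x\in K^q_\xi$.
\item[{\rm (c)}] Suppose that $0\neq x\in B(a_p)$, $\om_1\leq\xi<\lambda$, $\xi\notin s_p$, and $(p,x)\preceq(p^*,z)$ for some $(p^*,z)\in N_\xi$. Then there is $q\leq p$ in $\PP$ with $\xi\in s_q$ and $x\in K^q_\xi$.
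\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend every $h^p_\eta$ to $B(a_p\cup x)$ by Lemma~\ref{Le:Lin}. If $\xi\notin s_p$, add the zero homomorphism at $\xi$. The old sets $K^p_\eta$ do not change and the new one is empty, so (P1)--(P3) are preserved.

For (b), choose $\xi<\om_1$ such that $x_\xi=x$ and $n_\xi\neq n_\eta$ for all $\eta\in s_p\cap\om_1$. In (c), the index $\xi$ is given. In both cases, Lemma~\ref{Le:Lin} applied to $D=\{0,x\}$ provides a homomorphism $B(a_p)\to E$ which takes the value $e$ exactly at $x$. Adding it to $p$ at the index $\xi$ gives the required condition.
\end{proof}

The next result is the core of the construction. Two isomorphic conditions cannot simply be glued together: at a common index $\xi$, linearity puts new points into the fiber over $e$, and (P3) demands witnesses for them. We take the witnesses from other isomorphic conditions. By (N1), only the parts of these conditions below $\xi$ are needed. They create the same difficulty at the next smaller common index, but the process ends after finitely many rounds.

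\begin{prop}\label{Pro:ccc}
The poset $\PP$ is ccc.
\end{prop}

\begin{proof}
Let $p_i\in\PP$ for $i<\om_1$. We write $h^i_\xi$, $K^i_\xi$, and $B_i$ for $h^{p_i}_\xi$, $K^{p_i}_\xi$, and $B(a_{p_i})$. By the $\Delta$-system lemma we can assume that
\[
a_{p_i}=a\cup b_i\quad\text{and}\quad s_{p_i}=r\cup t_i,
\]
where $a$ and the sets $b_i$ are pairwise disjoint, $r$ and the sets $t_i$ are pairwise disjoint, and all $b_i$ have the same size $k$. For $I\sub\om_1$, put $B[I]=B(a\cup\bigcup_{i\in I}b_i)$.

Let $M=B(a)\times\Z(2)^k$. Define a homomorphism $\sigma\colon B[\om_1]\to M$ as follows. It sends $x\in B(a)$ to $(x,0)$ and, for each $i$, it sends the singleton of the $j$th element of $b_i$ to the $j$th basic vector of $\{0\}\times\Z(2)^k$. The restriction $\sigma_i$ of $\sigma$ to $B_i$ is an isomorphism onto $M$. There are only countably many homomorphisms of $M$ to $E$. So we can assume that for every $\xi\in r$, the homomorphism $g_\xi=h^i_\xi\circ\sigma_i^{-1}$ does not depend on $i$. For $\xi\in t_i$, define $g_\xi$ by the same formula. Thus
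\begin{equation}\label{eq:1}
h^i_\xi(x)=g_\xi(\sigma(x))\quad\text{whenever }\xi\in s_{p_i}\text{ and }x\in B_i.
\end{equation}

The sets $t_i$ are disjoint, so after discarding countably many conditions we have
\begin{equation}\label{eq:2}
\alpha<\mu_\xi\quad\text{whenever }\alpha\in a,\ i<\om_1,\text{ and }\xi\in t_i\cap\om_1.
\end{equation}
The sets $b_j$ are disjoint as well, so only countably many of them meet a given countable ordinal. Choosing a subsequence by recursion and renumbering it, we obtain
\begin{equation}\label{eq:3}
\mu_\xi<\beta\quad\text{whenever }\beta\in b_j\text{ and }\xi\in\om_1\cap\Big(r\cup\bigcup_{i<j}t_i\Big).
\end{equation}

Let $\xi_1>\dots>\xi_m$ be the elements of $r\sm\om_1$, where $m\geq0$, and put $\xi_0=\lambda$. Let $I_0=\{\om\cdot m,\ \om\cdot m+1\}$. We will show that the two conditions with indices in $I_0$ are compatible.\smallskip

\noindent{\bf Claim.} \textit{There are finite sets $I_0\sub I_1\sub\dots\sub I_m\sub\om_1$ and elements $v_i\in B$, for $i\in I_m$, such that the subgroups $L_i=B_i+\{0,v_i\}$ and their subsets $Z_i=(B_i\sm B(a))+\{0,v_i\}$ satisfy:}
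\begin{enumerate}
\item[(i)] \textit{if $l\leq m$ and $i\in I_l$, then $v_i\in B[I_l]$ and $\sigma(v_i)=0$;}
\item[(ii)] \textit{if $v_i\neq0$, then $v_i$ meets $b_j$ for some $j>i$;}
\item[(iii)] \textit{the sets $Z_i$, with $i\in I_m$, are pairwise disjoint;}
\item[(iv)] \textit{$B[I_{l-1}]\sub\bigcup_{i\in I_l}L_i$ for $1\leq l\leq m$.}
\end{enumerate}

We construct $I_l$ by induction on $l$, keeping $\min I_l\geq\om\cdot(m-l)$. For $i\in I_0$, put $v_i=0$. Suppose that $1\leq l\leq m$ and that $I=I_{l-1}$ has been defined. Let $Y$ be the finite set of all $y\sub\bigcup_{i\in I}b_i$ which do not belong to $\bigcup_{i\in I}L_i$. Note that $0\notin Y$. Assign to the elements $y\in Y$ distinct ordinals $j(y)$ with
\[
\om\cdot(m-l)\leq j(y)<\om\cdot(m-l+1).
\]
All of them are less than $\min I$. Let $y'$ be the unique subset of $b_{j(y)}$ with $\sigma(y')=\sigma(y)$. We put
\[
v_{j(y)}=y+y'\quad\text{and}\quad I_l=I\cup\{j(y):y\in Y\}.
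\]
Conditions (i) and (ii) are clear. Each $y\in Y$ equals $y'+v_{j(y)}$, so it lies in $L_{j(y)}$. Hence every subset of $\bigcup_{i\in I}b_i$ belongs to some $L_i$ with $i\in I_l$. As all $L_i$ are subgroups containing $B(a)$, this gives (iv).

To check (iii), let $j=j(y)$ and $w\in Z_j$. Then $w=x+u$ or $w=x+u+y'+y$, where $x\in B(a)$ and $\emp\neq u\sub b_j$. So either $w$ meets $b_j$, or $w\in B(a)+y$. In the first case $w$ lies in no $Z_i$ with $i\in I_l\sm\{j\}$, because $Z_i\sub B[I\cup\{i\}]$. In the second case $w\notin L_i$ for $i\in I$, since $y\notin L_i$. Moreover, if $\tilde y\in Y\sm\{y\}$, then this $w$ neither meets $b_{j(\tilde y)}$ nor lies in $B(a)+\tilde y$, and therefore $w\notin Z_{j(\tilde y)}$. The Claim is proved.\smallskip

For $i\in I_m$, let $l(i)$ be the least $l$ with $i\in I_l$, and put $s_i=s_{p_i}\cap\xi_{l(i)}$. In particular, $s_i=s_{p_i}$ for $i\in I_0$. We define a table $q$ with
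\[
a_q=a\cup\bigcup_{i\in I_m}b_i\quad\text{and}\quad s_q=\bigcup_{i\in I_m}s_i.
\]
For $\xi\in s_q$, consider the following subgroup of $B(a_q)$:
\[
D_\xi=\begin{cases}
B[I_{l-1}] & \text{if }\xi=\xi_l,\ 1\leq l\leq m,\\
B[I_m] & \text{if }\xi\in r\cap\om_1,\\
L_i & \text{if }\xi\in t_i\cap s_i,\ i\in I_m.
\end{cases}
\]
Let $h^q_\xi$ coincide with $g_\xi\circ\sigma$ on $D_\xi$, and extend it to $B(a_q)$ by Lemma~\ref{Le:Lin}. Then
\begin{equation}\label{eq:4}
K^q_\xi=\{x\in D_\xi:g_\xi(\sigma(x))=e\}.
\end{equation}
If $\xi_l\in s_i$, then $l(i)<l$, that is, $i\in I_{l-1}$. Together with (i), this shows that $L_i\sub D_\xi$ whenever $\xi\in s_i$. Since $\sigma(v_i)=0$, it follows from \eqref{eq:1} that for each $i\in I_m$,
\begin{equation}\label{eq:5}
h^q_\xi(x+v)=h^i_\xi(x)\quad\text{whenever }\xi\in s_i,\ x\in B_i,\ v\in\{0,v_i\}.
\end{equation}
In particular, $q\leq p_i$ for both $i\in I_0$. It remains to verify that $q\in\PP$.\smallskip

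(P1) Let $\xi\in s_q\cap\om_1$ and $x\in K^q_\xi$. Choose $i\in I_m$ with $\xi\in s_i$. If $x\in B_i$, then $x\in K^i_\xi$ by \eqref{eq:5}, and we use (P1) for $p_i$. Suppose that $x\notin B_i$. If $\xi\in r$, note that $x$ meets some $b_j$. If $\xi\in t_i$, then $x\in L_i\sm B_i$, so $x$ meets some $b_j$ with $j>i$, by (ii). In both cases \eqref{eq:3} gives $\max x>\mu_\xi$.\smallskip

(P2) Let $\xi,\eta\in s_q\cap\om_1$ be distinct, with $n_\xi=n_\eta$. Suppose first that both indices belong to one set $s_{p_i}$. If $x\in K^q_\xi\cap K^q_\eta$, then \eqref{eq:1} and \eqref{eq:4} show that $\sigma_i^{-1}(\sigma(x))\in K^i_\xi\cap K^i_\eta$, contrary to (P2) for $p_i$.

Otherwise $\xi\in t_i$ and $\eta\in t_j$ for distinct $i,j\in I_m$. By \eqref{eq:2} and (P1) for $p_i$, the set $K^i_\xi$ is disjoint from $B(a)$. Hence $K^q_\xi=K^i_\xi+\{0,v_i\}\sub Z_i$. Similarly $K^q_\eta\sub Z_j$, and (iii) applies.\smallskip

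(P3) Let $\xi\in s_q\sm\om_1$ and $x\in K^q_\xi$. There is $i\in I_m$ such that
\[
x\in L_i,\qquad \xi\in s_{p_i},\qquad s_{p_i}\cap\xi\sub s_i.
\]
Indeed, if $\xi\notin r$, take the index $i$ with $\xi\in t_i\cap s_i$. If $\xi=\xi_l$, then $x\in B[I_{l-1}]$, so (iv) provides $i\in I_l$ with $x\in L_i$, and for this $i$ we have $\xi_{l(i)}\geq\xi_l$.

Write $x=x'+v$, where $x'\in B_i$ and $v\in\{0,v_i\}$. Then $\sigma(x')=\sigma(x)$, so $x'\in K^i_\xi$ by \eqref{eq:1} and \eqref{eq:4}. By (P3) for $p_i$, there is $(p^*,z)\in N_\xi$ with $(p_i,x')\preceq(p^*,z)$. We have $a_{p^*}\sub a_{p_i}\sub a_q$, and (N1) gives $s_{p^*}\sub s_{p_i}\cap\xi\sub s_i$. Now \eqref{eq:5} implies that $q\leq p^*$ and that
\[
h^q_\eta(x)=h^i_\eta(x')=h^{p^*}_\eta(z)\quad\text{for all }\eta\in s_{p^*}.
\]
Thus $(q,x)\preceq(p^*,z)$, as required.
\end{proof}

\section{A paracompact $\R$-factorizable group which is not Lindel\"of}\label{Sec:4}

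Let $\GG$ be $\PP$-generic over $V$. By Proposition~\ref{Pro:ccc}, the models $V$ and $V[\GG]$ have the same cardinals. By Lemma~\ref{Le:Dense}(a), for each $\xi<\lambda$ the union
\[
h_\xi=\bigcup\{h^p_\xi:p\in\GG,\ \xi\in s_p\}
\]
is a homomorphism of $B$ to $E$. Put $K_\xi=h_\xi^{-1}(e)$ and, for a finite set $s\sub\lambda$, put $U_s=\bigcap_{\xi\in s}\ker h_\xi$, where $U_\emp=B$. Lemma~\ref{Le:Dense}(b) and (P2) yield:
\begin{enumerate}
\item[(G1)] for every non-zero $x\in B$, there is $\xi(x)<\om_1$ with $x_{\xi(x)}=x\in K_{\xi(x)}$;
\item[(G2)] if $\xi,\eta<\om_1$ are distinct and $n_\xi=n_\eta$, then $K_\xi\cap K_\eta=\emp$.
\end{enumerate}

Denote by $G$ the group $B$ with the group topology in which the subgroups $U_s$ form a base at zero. By (G1), the homomorphisms $h_\xi$ separate points. So $G$ is Hausdorff, and it is topologically isomorphic to a subgroup of $E^\lambda$, where $E$ is discrete. Each non-empty $K_\xi$ is a coset of $U_{\{\xi\}}$.

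\begin{lemma}\label{Le:Open}
In $V[\GG]$, every open set $A\sub G$ is a countable union of cosets of subgroups of the form $U_s$.
\end{lemma}

\begin{proof}
Let $\dot A$ be a name for $A$, and let $\dot U_s$ be the canonical name for $U_s$. Working in $V$, define for every $z\in B$ the downward closed set
\[
\mathcal D_z=\{q\in\PP: z\in B(a_q)\text{ and }q\Vdash z+\dot U_{s_q}\sub\dot A\}.
\]
Choose an antichain $\mathcal A_z$ which is maximal among the antichains contained in $\mathcal D_z$. It is countable, so the set
\[
N=\{(q,z):z\in B,\ q\in\mathcal A_z\}
\]
has cardinality at most $\aleph_1$. By (N2), there is a countably infinite set $J\sub\lambda\sm\om_1$ such that $N_\xi=N$ for all $\xi\in J$. We claim that in $V[\GG]$,
\[
A\sm\{0\}=\bigcup_{\xi\in J}K_\xi.
\]

Suppose that $\xi\in J$ and $x\in K_\xi$. Then $x\neq0$, and $x\in K^p_\xi$ for some $p\in\GG$. By (P3), $(p,x)\preceq(q,z)$ for some $(q,z)\in N$. Here $q\in\PP$ and $p\leq q$, so $q\in\GG$. Hence $x\in z+U_{s_q}\sub A$.

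Conversely, let $0\neq z\in A$. Since $A$ is open, $z+U_s\sub A$ for some finite $s\sub\lambda$. Some condition $p\in\GG$ forces this inclusion and satisfies $z\in B(a_p)$ and $s\sub s_p$. Then $p\in\mathcal D_z$. As $\mathcal A_z$ is predense below $p$, there is $q\in\GG\cap\mathcal A_z$. For any $p'\leq q$ in $\PP$, we have $(p',z)\preceq(q,z)\in N$, and we can pick $\xi\in J\sm s_{p'}$. By Lemma~\ref{Le:Dense}(c), some extension of $p'$ forces $z\in K_\xi$. Thus the conditions forcing $z\in\bigcup_{\xi\in J}K_\xi$ are dense below $q$, and the claim follows.

If $0\in A$, we add to this union one subgroup $U_s$ contained in $A$.
\end{proof}

\begin{thm}\label{Th:Ex}
Every model of ZFC has a ccc extension in which there is a Boolean topological group $G$ of cardinality $\aleph_1$ with the following properties:
\begin{enumerate}
\item[{\rm (a)}] every subgroup of $G$, including $G$ itself, is $\R$-factorizable;
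\item[{\rm (b)}] $G$ is perfectly normal and paracompact;
\item[{\rm (c)}] $G$ is homeomorphic to the topological sum of $\aleph_1$ copies of $G$.
\end{enumerate}
In particular, $G$ is not pseudo-$\aleph_1$-compact.
\end{thm}

\begin{proof}
We work in $V[\GG]$ with the group $G$ defined above.

(a) Let $H$ be a subgroup of $G$ and $f\in C(H)$. For every open interval $I$ with rational endpoints, choose an open set $A_I\sub G$ with $f^{-1}(I)=H\cap A_I$. By Lemma~\ref{Le:Open}, there is a countable set $\Sigma\sub\lambda$ such that each $A_I$ is a union of cosets of subgroups $U_s$ with $s\sub\Sigma$. Define a continuous homomorphism $\pi\colon H\to E^\Sigma$ by $\pi(x)=(h_\xi(x))_{\xi\in\Sigma}$. The group $\pi(H)$ is second countable, and every $f^{-1}(I)$ is the preimage under $\pi$ of an open subset of $\pi(H)$. It follows that $f$ is constant on the fibers of $\pi$ and that the function $g$ on $\pi(H)$ defined by $f=g\circ\pi$ is continuous.

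(b) By Lemma~\ref{Le:Open}, every open set is a countable union of clopen sets, and hence is a cozero set. So $G$ is perfectly normal.

For each $n\in\om$, the same lemma gives a countable family $\mathcal Q_n$ of cosets of open subgroups such that
\[
\bigcup\mathcal Q_n=\bigcup\{K_\xi:\xi<\om_1,\ n_\xi=n\}.
\]
Let $Q\in\mathcal Q_n$. By (G2), the non-empty sets $K_\xi\cap Q$, where $\xi<\om_1$ and $n_\xi=n$, form a partition $\mathcal K(n,Q)$ of the clopen set $Q$ into open sets. Hence the family $\mathcal K(n,Q)$ is discrete in $G$.

For a non-zero $x\in G$, take $\xi(x)$ as in (G1) and put $n(x)=n_{\xi(x)}$. Choose $Q(x)\in\mathcal Q_{n(x)}$ containing $x$, and let $O_x=K_{\xi(x)}\cap Q(x)$. The mapping $x\mapsto\xi(x)$ is one-to-one. So distinct points $x$ with the same pair $(n(x),Q(x))=(n,Q)$ receive distinct members $O_x$ of $\mathcal K(n,Q)$. There are only countably many pairs $(n,Q)$. Put $O_0=G$. Given an open cover of $G$, intersect each $O_x$ with one member of the cover containing $x$. The result is a $\sigma$-discrete open refinement. Since $G$ is regular, it is paracompact \cite[Theorem~5.1.11]{Eng}.

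(c) As $|G|=\aleph_1$, one of the partitions $\mathcal K=\mathcal K(n,Q)$ has cardinality $\aleph_1$. The set $Q$ and all members of $\mathcal K$ are cosets of open subgroups.

We write $\cong$ for homeomorphism and give $\om$ the discrete topology. Every open subgroup $U$ of $G$ contains some $U_s$, so it has countable index. Therefore $U\times\om\cong G\times\om$. Precompact groups have countable cellularity, so $G$ is not precompact, and some open subgroup $U$ has infinite index. For this subgroup, $G\cong U\times\om\cong G\times\om$. It follows that $P\times\om\cong G$ for every coset $P$ of an open subgroup. Consequently,
\[
G\cong Q\times\om=\bigoplus_{P\in\mathcal K}(P\times\om)\cong\bigoplus_{P\in\mathcal K}G.\qedhere
\]
\end{proof}

\begin{coro}\label{Cor:Ex}
The $\R$-factorizable group $G$ of Theorem~\ref{Th:Ex} is not $m$-factorizable, and the product $G\times\Z(2)^{\om_1}$ is not $\R$-factorizable. Moreover, $G$ is homeomorphic to a Boolean topological group which is neither $\om$-narrow nor $\R$-factorizable.
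\end{coro}

\begin{proof}
By (c) of the theorem, there is a continuous mapping $\theta$ of $G$ onto $\om_1$ with the discrete topology. It cannot factor through a second countable space, so $G$ is not $m$-factorizable.

The two-valued function $f(x,y)=y(\theta(x))$ on $G\times\Z(2)^{\om_1}$ is continuous. Let $y_\alpha\in\Z(2)^{\om_1}$ be the characteristic function of $\{\alpha\}$. If $\pi$ is a continuous homomorphism of the product to a second countable group, then its kernel is a $G_\delta$-set, so it contains $(0,y_\alpha)$ for some $\alpha$. Take $x$ with $\theta(x)=\alpha$. Then $\pi(x,0)=\pi(x,y_\alpha)$, while $f(x,0)\neq f(x,y_\alpha)$. Hence $f$ does not factor through $\pi$.

Finally, $G$ is homeomorphic to $G\times D$, where $D$ is a discrete Boolean group of cardinality $\aleph_1$. The group $G\times D$ is not $\om$-narrow, and so it is not $\R$-factorizable.
\end{proof}

We can now put the two models together.

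\begin{thm}\label{Th:Ind}
If ZFC is consistent, then each of the following statements is independent of ZFC:
\begin{enumerate}
\item[{\rm (a)}] every $\R$-factorizable group is pseudo-$\aleph_1$-compact;
\item[{\rm (b)}] every $\R$-factorizable group is $m$-factorizable;
\item[{\rm (c)}] the product of an $\R$-factorizable group and a compact group is always $\R$-factorizable;
\item[{\rm (d)}] a topological group is Lindel\"of if and only if it is paracompact and $\R$-factorizable;
\item[{\rm (e)}] every topological group homeomorphic to an $\R$-factorizable group is $\om$-narrow.
\end{enumerate}
\end{thm}

\begin{proof}
Lindel\"of groups are paracompact and $\R$-factorizable in ZFC. So all five statements hold after adding $\aleph_2$ Cohen reals, by Theorem~\ref{Th:Cohen} and Corollary~\ref{Cor:Cohen}. All five fail after forcing with $\PP$, by Theorem~\ref{Th:Ex} and Corollary~\ref{Cor:Ex}.
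\end{proof}

Our arguments leave open what happens under the Continuum Hypothesis, and this leads back to the estimates of \cite{T15}. An $\R$-factorizable group $H$ embeds in a product of $w(H)$ second countable groups, and every $f\in C(H)$ factors through the projection of $H$ to a countable subproduct. Hence $|C(H)|\leq w(H)^\om$. If $H$ is not pseudo-$\aleph_1$-compact, then $|C(H)|\geq2^{\aleph_1}$, and $H$ has countable pseudocharacter by \cite{RS}. Under CH such a group would have weight greater than $\cont$, so it would not be $(\om,\cont)$-moderate in the sense of \cite{T15}.

\begin{problem}
Does CH, or Martin's Axiom together with the negation of CH, decide whether all $\R$-factorizable groups are pseudo-$\aleph_1$-compact?
\end{problem}

The proof of Proposition~\ref{Pro:ccc} uses the fact that proper initial segments of $\om_1$ are countable, so the construction gives no discrete families of larger size.

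\begin{problem}
Is it consistent that an $\R$-factorizable group contains a discrete family of $\aleph_2$ non-empty open sets?
\end{problem}

\end{document}
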